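\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\db}[1]{(\!({#1})\!)}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\sA}{{\mathscr A}}
\newcommand{\sF}{{\mathscr F}}
\newcommand{\sM}{{\mathscr M}}
\newcommand{\sS}{{\mathscr S}}
\newcommand{\vac}{{\mathbf 1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\id}{id}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{A short proof of the Schur--Weyl type duality\\ for twisted weak modules over a vertex algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

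\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite group of automorphisms of a simple vertex algebra $V$ of countable dimension.
Tanabe proved a Schur--Weyl type duality between $V^G$ and a finite dimensional algebra $\sA_\alpha(G,\sS)$ for every finite $G$-stable set $\sS$ of inequivalent irreducible weak $(V,T)$-modules.
This covers twisted weak modules belonging to different elements of $G$.
We give a short proof of the full theorem.
It rests on the injectivity of the three expansion maps in the definition of a module and on an analogue of Dedekind's lemma on the independence of automorphisms.
\end{abstract}

\section{Introduction}\label{section:introduction}

Let $V$ be a vertex algebra over $\C$ (cf.\ \cite{LL}), $G$ a finite subgroup of $\Aut V$, and $V^G$ the subalgebra of vectors fixed by $G$.
A basic question in orbifold theory is how an irreducible twisted $V$-module decomposes over $V^G$.
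For simple vertex operator algebras the answer is a duality of Schur--Weyl type.
It was obtained for the module $V$ in \cite{DM1997,DLM1996}, for $G$-stable sets of modules by Dong and Yamskulna \cite{DY2002}, who introduced the algebra $\sA_\alpha(G,\sS)$, and for modules twisted by different elements of $G$ by Miyamoto and Tanabe \cite{MT2004}.

These results concern graded modules.
For weak modules, irreducibility over $V^G$ was studied by Adamovi\'c, Lam, Pedi\'c Tomi\'c, and Yu \cite{ALPY2019,ALPY2022}, and Dong, Ren, and Yang \cite{DRY2023} proved the duality for modules twisted by one central element of $G$.
Tanabe \cite{Tanabe2023} settled the general case by means of his weak $(V,T)$-modules \cite{Tanabe2015}, which include the $g$-twisted weak modules for all $g$ with $g^T=1$.
Our aim is to give a simpler proof of his theorem.

\begin{theorem}[{\cite[Theorem 1.1]{Tanabe2023}}]\label{theorem:main}
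Suppose that $V$ is simple and of countable dimension, and let $T$ be any positive integer.
Let $\sS$ be a finite $G$-stable set of pairwise non-isomorphic irreducible weak $(V,T)$-modules, and put $\sM=\bigoplus_{M\in\sS}M$.
Then there is an isomorphism
\begin{align}\label{eq:decomposition}
\sM\cong\bigoplus_{j\in J,\ \lambda\in\Lambda_j}W^j_\lambda\otimes_\C M^j_\lambda
\end{align}
compatible with the actions of $\sA_\alpha(G,\sS)$ and $V^G$, and the following hold.
\begin{enumerate}
\item Every $M^j_\lambda$ is a non-zero irreducible weak $(V^G,T)$-module.
\item The weak $(V^G,T)$-modules $M^j_\lambda$ attached to distinct pairs $(j,\lambda)$ are not isomorphic.
\end{enumerate}
\end{theorem}

Here $W^j_\lambda$ runs through the irreducible $\sA_\alpha(G,\sS)$-modules and $M^j_\lambda$ is its multiplicity space; the notation is recalled in Section \ref{subsection:algebra}.
For twisted modules the theorem takes the following form.

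\begin{corollary}[{\cite[Corollary 1.2]{Tanabe2023}}]\label{corollary:twisted}
Let $V$ be as in Theorem \ref{theorem:main}, and let $\sS$ be a finite $G$-stable set of inequivalent irreducible twisted weak $V$-modules, each twisted by some element of $G$.
Then \eqref{eq:decomposition} holds, and the $M^j_\lambda$ are non-zero, irreducible, and pairwise non-isomorphic weak $V^G$-modules.
Consequently an irreducible $g$-twisted weak $V$-module with $g\in G$ is a finite direct sum of irreducible weak $V^G$-modules.
\end{corollary}

The proof in \cite{Tanabe2023}, the only earlier one we know in this generality, has two parts.
The first expresses a product $a_mb_nu$ as a linear combination of the vectors $(a_ib)_{m+n-i}u$ \cite[Lemma 2.7]{Tanabe2023}.
For this the iterate of two vertex operators is split into $T$ components, each with its own Borcherds identity.
The components are separated by interpolating Laurent polynomials, whose existence comes from a determinant computation \cite[Lemma 3.2 and Section 6.1]{Tanabe2015}.
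The second part carries over the arguments of \cite[Sections 3--7]{DRY2023}.
These use Jacobson's density theorem, averaging over $G$, and a criterion for dual pairs.
The non-vanishing of the multiplicity spaces is a separate matter there; already for the module $V$ it is obtained by embedding all tensor powers of $V$ into spaces of formal series and applying Burnside's theorem on faithful representations.

The idea of our proof is as follows.
No formula for $a_mb_nu$ is needed.
The two products and the iterate of two vertex operators are expansions of a single element, and the expansion maps are injective for \emph{every} space of coefficients, in particular for the quotient of the module by an arbitrary subspace.
So the coefficients of the three series span the same subspace (Lemma \ref{lemma:span}).
This remark replaces the whole first part.
It also allows the classical proof of Dedekind's lemma to be carried out for vertex operators (Lemma \ref{lemma:dedekind}).
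We then write a multiplicity space as the space $P^G$ of invariants of a completely reducible weak $(V,T)$-module $P$.
Dedekind's lemma gives $P^G\neq0$, and averaging turns an invariant generator of $P$ over $V$ into a generator of $P^G$ over $V^G$.
Besides elementary facts on semisimple modules, the proof of Theorem \ref{theorem:main} quotes only the description of the finite dimensional algebra $\sA_\alpha(G,\sS)$ that is needed to state it.

Several ingredients have precedents.
Lemma \ref{lemma:cyclic} is well known for untwisted modules (cf.\ \cite{DM1997} and \cite[Section 4.5]{LL}), and for weak $(V,T)$-modules it is due to Tanabe \cite[Lemma 2.7 and Remark 2.8]{Tanabe2023}; only its proof is different here.
Projecting a cyclic module onto its invariants is the method of \cite[Theorem 4.5]{ALPY2022} for modules with trivial stabilizer, and the same averaging appears in \cite[Lemma 5.4]{DRY2023}.
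The graph of an isomorphism is used to prove inequivalence in \cite[Theorem 5.1]{ALPY2022} (cf.\ \cite{DM1997}).
Our proof of non-vanishing imitates the shortest-relation argument of \cite{Artin} and its usual application to Galois descent of vector spaces.
A related use of the differences $\sigma b-\tau b$ to isolate one term of a sum over $G$ occurs, for another purpose, in \cite[Section 4.1]{Riesen}.

Section \ref{section:preliminary} contains the definitions and all the lemmas on vertex operators.
Section \ref{section:proof} recalls $\sA_\alpha(G,\sS)$ and proves Theorem \ref{theorem:main} and Corollary \ref{corollary:twisted}.

\section{Preliminary}\label{section:preliminary}

We fix a vertex algebra $(V,Y,\vac)$, a finite subgroup $G$ of $\Aut V$, and a positive integer $T$.
An ideal of $V$ is a subspace $I$ such that $a_nb\in I$ for all $n\in\Z$ whenever $a$ or $b$ lies in $I$.
We call $V$ simple if its only ideals are $0$ and $V$.
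This holds in particular if $V$ is irreducible as a module over itself.

\subsection{Expansions of formal series}\label{subsection:expansion}

For a vector space $U$ put
\begin{align*}
\sF(U)=U[[x^{1/T},y^{1/T}]][x^{-1/T},y^{-1/T},(x-y)^{-1}].
\end{align*}
An element of $\sF(U)$ has the form $F=(x-y)^{-l}f$, where $l$ is a non-negative integer and $f=\sum_{j,k}u_{j,k}x^jy^k$, with $u_{j,k}\in U$ and with $j,k\in(1/T)\Z$ bounded below.
Expanding $(x-y)^{-l}$ in non-negative powers of $y$, respectively of $x$, gives series $\iota_{x,y}F$ and $\iota_{y,x}F$, which satisfy
\begin{align}\label{eq:numerator}
(x-y)^l\iota_{x,y}F=f=(x-y)^l\iota_{y,x}F.
\end{align}
Substituting $x=y+z$ and expanding in non-negative powers of $z$ gives a third series
\begin{align}\label{eq:third}
\iota_{y,z}F=z^{-l}\sum_{j,k}u_{j,k}\,y^{j+k}(1+z/y)^j\in U\db{y^{1/T}}\db{z}.
\end{align}
The three expansions commute with any linear map $U\to U'$ applied to the coefficients.

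As noted in \cite[Section 2]{Tanabe2015}, \emph{the three expansions are injective for every $U$}.
For the first two this is clear from \eqref{eq:numerator}.
For the third, the part of \eqref{eq:third} of total degree $d-l$ in $y$ and $z$ is
\begin{align*}
z^{-l}y^d\sum_ju_{j,d-j}(1+z/y)^j,
\end{align*}
and the sum is finite because $j$ and $d-j$ are bounded below.
The series $(1+t)^j\in\C[[t]]$ are linearly independent, being eigenvectors of $(1+t)\frac{d}{dt}$ with distinct eigenvalues.
Hence $\iota_{y,z}F=0$ forces all $u_{j,k}$ to vanish.

\subsection{Weak $(V,T)$-modules}

\begin{definition}[{\cite[Definition 2.1]{Tanabe2015}}]\label{definition:vt}
A \emph{weak $(V,T)$-module} consists of a vector space $M$ and a linear map
\begin{align*}
V\otimes_\C M\to M\db{x^{1/T}},\qquad a\otimes u\mapsto Y_M(a,x)u=\sum_{n\in(1/T)\Z}a_nu\,x^{-n-1},
\end{align*}
such that $Y_M(\vac,x)=\id_M$ and, for all $a,b\in V$ and $u\in M$, the series
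\begin{align*}
Y_M(a,x)Y_M(b,y)u,\qquad Y_M(b,y)Y_M(a,x)u,\qquad Y_M(Y(a,z)b,y)u
\end{align*}
are the expansions $\iota_{x,y}F$, $\iota_{y,x}F$, $\iota_{y,z}F$ of one element $F\in\sF(M)$.
\end{definition}

The operators $a_n$ are called modes, and a homomorphism is a linear map commuting with all modes.
A finite direct sum of weak $(V,T)$-modules is a weak $(V,T)$-module.
So is a subspace $N$ stable under all modes, since for $u\in N$ the element $F$ lies in $\sF(N)$ by \eqref{eq:numerator}.
Thus submodules, irreducibility, and complete reducibility have the same meaning as for modules over the free associative algebra on the symbols $a_n$.

The following lemma is the key to the paper.

\begin{lemma}\label{lemma:span}
Let $N$ be any subspace of a weak $(V,T)$-module $M$, and take finitely many $a^i,b^i\in V$ and $u^i\in M$.
If one of the series
\begin{align*}
\sum_iY_M(a^i,x)Y_M(b^i,y)u^i,\qquad
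\sum_iY_M(b^i,y)Y_M(a^i,x)u^i,\qquad
\sum_iY_M(Y(a^i,z)b^i,y)u^i
\end{align*}
has all its coefficients in $N$, then so do the other two.
In particular, if one of them is zero, then all are.
\end{lemma}

\begin{proof}
The three series are the expansions of one element $F\in\sF(M)$.
Since the expansions are injective on $\sF(M/N)$, each of the three conditions is equivalent to the vanishing of the image of $F$ in $\sF(M/N)$.
\end{proof}

\begin{lemma}\label{lemma:cyclic}
Let $M$ be a weak $(V,T)$-module and $u\in M$.
\begin{enumerate}
\item The space $V\cdot u=\Span_\C\{a_nu\mid a\in V,\ n\in(1/T)\Z\}$ is a submodule containing $u$.
\item If $V$ is simple and $u\neq0$, then $Y_M(a,x)u\neq0$ for every non-zero $a\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $u=\vac_{-1}u$.
The coefficients of $Y_M(Y(a,z)b,y)u$ lie in $V\cdot u$, so by Lemma \ref{lemma:span} all $a_mb_nu$ do too.

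(2) Let $I=\{a\in V\mid Y_M(a,x)u=0\}$.
If $a$ or $b$ lies in $I$, then $Y_M(b,y)Y_M(a,x)u$ or $Y_M(a,x)Y_M(b,y)u$ is zero, and so $Y_M(Y(a,z)b,y)u=0$ by Lemma \ref{lemma:span}.
Thus $I$ is an ideal.
It does not contain $\vac$, so it is zero.
\end{proof}

Next we prove the analogue of Dedekind's lemma.

\begin{lemma}\label{lemma:dedekind}
Suppose that $V$ is simple, and let $(u_\sigma)_{\sigma\in G}$ be a family of vectors in a weak $(V,T)$-module $M$ such that
\begin{align}\label{eq:relation}
\sum_{\sigma\in G}Y_M(\sigma a,x)u_\sigma=0\qquad\text{for all }a\in V.
\end{align}
Then $u_\sigma=0$ for all $\sigma\in G$.
\end{lemma}

\begin{proof}
Otherwise take a non-zero family satisfying \eqref{eq:relation} with as few non-zero entries as possible.
Putting $a=\vac$ gives $\sum_\sigma u_\sigma=0$, so there are $\rho\neq\tau$ with $u_\rho\neq0$ and $u_\tau\neq0$.
Choose $b\in V$ with $\rho b\neq\tau b$.
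By Lemma \ref{lemma:cyclic} (2) there is $n$ with $(\rho b-\tau b)_nu_\rho\neq0$.

Replacing $a$ in \eqref{eq:relation} by the coefficients of $Y(a,z)b$, and applying $Y_M(\tau b,y)$ to \eqref{eq:relation}, we obtain respectively
\begin{align*}
\sum_\sigma Y_M(Y(\sigma a,z)\sigma b,y)u_\sigma=0,\qquad
\sum_\sigma Y_M(\tau b,y)Y_M(\sigma a,x)u_\sigma=0.
\end{align*}
Lemma \ref{lemma:span} turns these into
\begin{align*}
\sum_\sigma Y_M(\sigma a,x)Y_M(\sigma b,y)u_\sigma=0,\qquad
\sum_\sigma Y_M(\sigma a,x)Y_M(\tau b,y)u_\sigma=0.
\end{align*}
Subtracting and taking the coefficient of $y^{-n-1}$, we see that the family $u'_\sigma=(\sigma b-\tau b)_nu_\sigma$ also satisfies \eqref{eq:relation}.
It is non-zero since $u'_\rho\neq0$, and it has fewer non-zero entries since $u'_\tau=0$.
This is a contradiction.
\end{proof}

Finally we recall Dixmier's form of Schur's lemma, with its standard proof.

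\begin{lemma}\label{lemma:schur}
If $V$ has countable dimension, then every endomorphism of an irreducible weak $(V,T)$-module $M$ is a scalar.
\end{lemma}

\begin{proof}
If an endomorphism $\psi$ is not a scalar, then $\psi-c$ is invertible for every $c\in\C$.
So $M$ is a non-zero vector space over the field $\C(t)$, with $t$ acting as $\psi$, and has uncountable dimension over $\C$.
But $M=V\cdot u$ for any $u\neq0$ by Lemma \ref{lemma:cyclic} (1), and this space has countable dimension.
\end{proof}

\section{The algebra $\sA_\alpha(G,\sS)$ and the proof of Theorem \ref{theorem:main}}\label{section:proof}

In this section $V$, $\sS$, and $\sM$ are as in Theorem \ref{theorem:main}.

\subsection{The algebra $\sA_\alpha(G,\sS)$ and the multiplicity spaces}\label{subsection:algebra}

This subsection recalls the construction of \cite{DY2002}, as used in \cite[Section 3.1]{Tanabe2023}.
For $\sigma\in G$, the module $M\cdot\sigma$ is the space $M$ with vertex operators $Y_M(\sigma a,x)$.
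That $\sS$ is \emph{$G$-stable} means that for $M\in\sS$ each $M\cdot\sigma$ is isomorphic to a member of $\sS$.
We denote this member by $M\sigma$, so that $\sS$ is a right $G$-set.
Choose linear isomorphisms $\phi(\sigma,M):M\to M\sigma^{-1}$, normalized by $\phi(1,M)=\id_M$, such that
\begin{align*}
\phi(\sigma,M)\,a_n=(\sigma a)_n\,\phi(\sigma,M)\qquad(a\in V,\ n\in(1/T)\Z).
\end{align*}
By Lemma \ref{lemma:schur} there are $\alpha_M(\sigma,\tau)\in\C^\times$ with
$\phi(\sigma,M\tau^{-1})\phi(\tau,M)=\alpha_M(\sigma,\tau)\phi(\sigma\tau,M)$.
They form a $2$-cocycle $\alpha$ because composition is associative.
The algebra $\sA=\sA_\alpha(G,\sS)$ has a basis $\sigma\otimes e(M)$, where $\sigma\in G$ and $M\in\sS$, with product
\begin{align*}
(\sigma\otimes e(M))(\tau\otimes e(N))=\delta_{M\tau,N}\,\alpha_N(\sigma,\tau)\,\sigma\tau\otimes e(N).
\end{align*}
It acts on $\sM$: the element $\sigma\otimes e(M)$ acts as $\phi(\sigma,M)$ on $M$ and as zero on the other summands.
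Another choice of the $\phi(\sigma,M)$ only rescales the basis.

Put $e_M=1\otimes e(M)$ and $t_\sigma=\sum_{M\in\sS}\sigma\otimes e(M)$.
These elements generate $\sA$, since $\sigma\otimes e(M)=t_\sigma e_M$.
The $e_M$ are orthogonal idempotents with sum $t_1=1$.
Writing $E$ for the subalgebra they span, we have
\begin{align}\label{eq:t}
e_Mt_\sigma=t_\sigma e_{M\sigma},\qquad t_\sigma t_\tau\in t_{\sigma\tau}E^\times.
\end{align}
In particular $t_\sigma$ is invertible and normalizes $E$.
On $\sM$ we have
\begin{align}\label{eq:covariance}
e_Ma_n=a_ne_M,\qquad t_\sigma a_n=(\sigma a)_nt_\sigma.
\end{align}
Hence the modes of $V^G$ commute with $\sA$.
For a finite dimensional $\sA$-module $W$, the space $\Hom_\sA(W,\sM)$ is therefore a weak $(V^G,T)$-submodule of $\Hom_\C(W,\sM)\cong\sM^{\oplus\dim W}$, with modes acting by $a_nf=a_n\circ f$.

Let $M^j$, $j\in J$, represent the $G$-orbits in $\sS$.
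Write $G_j$ for the stabilizer of $M^j$ and $e_j$ for $e_{M^j}$.
The algebra $e_j\sA e_j$ has the basis $\sigma\otimes e(M^j)$, $\sigma\in G_j$, and is the twisted group algebra $\C^{\alpha_{M^j}}[G_j]$.
Let $W_{j,\lambda}$, $\lambda\in\Lambda_j$, be its irreducible modules up to isomorphism, and put
\begin{align*}
W^j_\lambda=\sA e_j\otimes_{e_j\sA e_j}W_{j,\lambda},\qquad
M^j_\lambda=\Hom_{e_j\sA e_j}(W_{j,\lambda},M^j).
\end{align*}
By \cite[Theorem 3.6]{DY2002}, \emph{the algebra $\sA$ is semisimple, and the $W^j_\lambda$ are its irreducible modules, each isomorphism class occurring once}.
That result holds for any finite $G$-set with a $2$-cocycle and does not involve vertex algebras.
Since $e_j\sM=M^j$, the tensor--Hom adjunction gives
\begin{align}\label{eq:multiplicity}
M^j_\lambda\cong\Hom_\sA(W^j_\lambda,\sM),
\end{align}
compatibly with the modes of $V^G$.

\subsection{Proof of Theorem \ref{theorem:main}}

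\begin{lemma}\label{lemma:generator}
Let $W$ be a non-zero finite dimensional $\sA$-module.
\begin{enumerate}
\item $\Hom_\sA(W,\sM)\neq0$.
\item Every injective $f\in\Hom_\sA(W,\sM)$ generates $\Hom_\sA(W,\sM)$ as a weak $(V^G,T)$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $P=\Hom_E(W,\sM)$, and choose a basis $w_1,\dots,w_d$ of $W$ with $w_i\in e_{N_i}W$ for some $N_i\in\sS$.
Then $h\mapsto(h(w_1),\dots,h(w_d))$ is an isomorphism
\begin{align}\label{eq:P}
P\cong N_1\oplus\dots\oplus N_d,
\end{align}
so $P$ is a weak $(V,T)$-module with $a_nh=a_n\circ h$.
For $\sigma\in G$ and $h\in P$ put $\sigma h=t_\sigma\circ h\circ t_\sigma^{-1}$.
Since $h$ commutes with $E$, it follows from \eqref{eq:t} that $\sigma h\in P$ and $\sigma(\tau h)=(\sigma\tau)h$.
Thus $G$ acts linearly on $P$.
By \eqref{eq:covariance}, and because $E$ and the $t_\sigma$ generate $\sA$,
\begin{align}\label{eq:equivariance}
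\sigma(a_nh)=(\sigma a)_n(\sigma h),\qquad P^G=\Hom_\sA(W,\sM).
\end{align}

(1) Take $0\neq h\in P$.
By Lemma \ref{lemma:dedekind} there are $a$ and $n$ with $\sum_\sigma(\sigma a)_n(\sigma h)\neq0$.
This vector equals $\sum_\sigma\sigma(a_nh)$, so it lies in $P^G$.

(2) We first show that the submodule $V\cdot f$ of Lemma \ref{lemma:cyclic} (1) is all of $P$.
If not, then by \eqref{eq:P} and complete reducibility there are $M\in\sS$ and a non-zero homomorphism $\psi:P\to M$ vanishing on $V\cdot f$.
On a summand $N_i\neq M$ the map $\psi$ is zero, and on a summand $N_i=M$ it is a scalar $c_i$ by Lemma \ref{lemma:schur}.
So $\psi$ is evaluation at the non-zero vector $w=\sum_{N_i=M}c_iw_i$.
Then $f(w)=\psi(f)=0$, contrary to the injectivity of $f$.

Hence any $h\in P^G$ is a finite sum $h=\sum_i(a^i)_{n_i}f$ with $a^i\in V$.
Since $h$ and $f$ are fixed by $G$, averaging this equation and using \eqref{eq:equivariance} gives
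\begin{align*}
h=\sum_i(\bar a^i)_{n_i}f,\qquad\text{where }\bar a^i=\frac1{|G|}\sum_{\sigma\in G}\sigma a^i\in V^G.
\end{align*}
Thus $f$ generates $P^G$ over $V^G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
In view of \eqref{eq:multiplicity}, formula \eqref{eq:decomposition} is the isotypic decomposition of $\sM$ over the semisimple algebra $\sA$.
It is given by $w\otimes f\mapsto f(w)$, which commutes with $\sA$ and with the modes of $V^G$.

(1) Let $W$ be an irreducible $\sA$-module.
Every non-zero element of $\Hom_\sA(W,\sM)$ is injective.
By Lemma \ref{lemma:generator}, this space is non-zero and is generated by each of its non-zero elements, so it is irreducible.

(2) Let $W_1$ and $W_2$ be non-isomorphic irreducible $\sA$-modules, and put $H_i=\Hom_\sA(W_i,\sM)$.
Suppose that $\theta:H_1\to H_2$ is an isomorphism of weak $(V^G,T)$-modules, and take $0\neq f\in H_1$.
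The maps $f$ and $\theta(f)$ are injective, and their images meet in zero because they are non-isomorphic irreducible $\sA$-modules.
So $(f,\theta(f)):W_1\oplus W_2\to\sM$ is injective, and it generates $H_1\oplus H_2$ by Lemma \ref{lemma:generator} (2).
But it lies in the graph of $\theta$, which is a proper submodule of $H_1\oplus H_2$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:twisted}]
Take $T=|G|$.
For $g\in G$, a $g$-twisted weak $V$-module is a weak $(V,T)$-module on which
\begin{align}\label{eq:twisted}
(ga)_n=e^{-2\pi\sqrt{-1}\,n}a_n\qquad(a\in V,\ n\in(1/T)\Z).
\end{align}
This restates \cite[Definition 2.3]{Tanabe2023}, which agrees with the definition by the twisted Jacobi identity by \cite[Lemma 2.4]{Tanabe2015}.
If a non-zero module $M$ satisfies \eqref{eq:twisted} for both $g$ and $g'$, then $Y_M(ga-g'a,x)=0$ for all $a$, and $g=g'$ by Lemma \ref{lemma:cyclic} (2).
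So the members of $\sS$ are pairwise non-isomorphic as weak $(V,T)$-modules, and Theorem \ref{theorem:main} applies.
For $a\in V^G$, \eqref{eq:twisted} gives $a_n=0$ on $\sM$ unless $n\in\Z$.
By \eqref{eq:numerator}, the $M^j_\lambda$ are therefore weak $(V^G,1)$-modules, that is, weak $V^G$-modules.

For the last assertion let $M$ be an irreducible $g$-twisted weak module.
Then $M\cdot\sigma$ is irreducible and $\sigma^{-1}g\sigma$-twisted.
Take for $\sS$ a set of representatives, containing $M$, of the isomorphism classes of the $M\cdot\sigma$, $\sigma\in G$.
Then $\sM$ is a finite direct sum of irreducible weak $V^G$-modules, and hence so is its summand $M$.
\end{proof}

\begin{remark}
Countability of the dimension was used only in Lemma \ref{lemma:schur}.
In the proof of Theorem \ref{theorem:main}, simplicity was used only for Lemma \ref{lemma:generator} (1).
So for any vertex algebra of countable dimension, the non-zero spaces among the $M^j_\lambda$ are irreducible and pairwise non-isomorphic.
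\end{remark}

\end{document}
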